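\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\viol}{\operatorname{viol}}

\begin{document}

\title[No explicit characterization of $L^p$ multipliers]{No explicit condition characterizes the Fourier multipliers of $L^p$}
\author{Claude}
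\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $1<p<\infty$, $p\neq2$, the H\"ormander multiplier theorem cannot be refined to an explicit necessary and sufficient condition. The obstruction occurs for smooth symbols supported in one annulus, with kernels of spatial scale $N$. No norm of bounded depth and quasi-polynomial size built from rearrangement-invariant norms, linear maps and decompositions is comparable to the multiplier norm, even up to a factor $2^{(\log N)^{1-\epsilon}}$. This result is unconditional and follows from a lower bound for all linear programs. For rational $p$ we also prove that a comparable quantity of any form can be computed in quasi-polynomial time if and only if every problem in NP can be solved in quasi-polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

For $f$ in the Schwartz class $\mathscr S(\rn)$ we write $\wh f(\xi):=\int_{\rn}f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ and $f^\vee(\xi):=\wh f(-\xi)$. A bounded function $\sigma$ defines the operator $T_\sigma f:=(\sigma\wh f\,)^\vee$, whose norm on $L^p(\rn)$ is denoted by $\|\sigma\|_{M_p}$. Logarithms are to base $2$.

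It is classical that $M_1$ consists of the Fourier transforms of finite measures, that $M_2=L^\infty$, and that $M_p=M_{p'}$. For the other exponents the theory rests on sufficient conditions. Those of H\"ormander type have the form
\[
\sup_{j\in\zz}\big\|\sigma(2^j\cdot)\wh\Psi\big\|_{\mathcal X}<\infty,
\]
where $\wh\Psi\in C_c^\infty(\{1/2<|\xi|<2\})$ and $\sum_j\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$. H\"ormander \cite{Ho} took for $\mathcal X$ the Sobolev space $L^2_s$ with $s>n/2$. Calder\'on and Torchinsky \cite{Ca_To} adapted the smoothness to $p$, and Baernstein and Sawyer \cite{Ba_Sa} and Seeger \cite{Se} obtained endpoint results with Herz and Besov spaces. Grafakos and Slav\'ikov\'a brought in Lorentz spaces.

\begin{quoted}[\cite{Gr_Sl}]\label{thmA}
If $1<p<\infty$ and $|n/p-n/2|<s<n$, then
\[
\|\sigma\|_{M_p}\lesssim\sup_{j\in\zz}\big\|(I-\Delta)^{s/2}\big(\sigma(2^j\cdot)\wh\Psi\big)\big\|_{L^{n/s,1}(\rn)}.
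\]
\end{quoted}

Grafakos and Park \cite{Gr_Pa} found the counterpart for the Hardy spaces $H^p$, $0<p<1$ (for $p=1$ see Appendix \ref{appB}), and showed that neither Lorentz index can be improved.

Each of these theorems is sharp within a scale of spaces, but none of the conditions is necessary. One would like to know whether a better choice of $\mathcal X$ ends the process. For radial symbols Heo, Nazarov and Seeger \cite{He_Na_Se} showed that it does, in a range of $p$ and $n$. For general symbols it is commonly believed that no reasonable characterization exists; see the introduction of \cite{Cl}. We know of no earlier theorem to that effect, and the aim of this paper is to prove one.

A very small class of symbols will suffice. Fix $\varphi\in C_c^\infty(\rn\setminus\{0\})$ with $\sum_{l\in\zz^n}\varphi(\xi-l)=1$. Let $\cA_N$ be the space of complex sequences supported in $[-N,N]$, regarded as a real vector space, and put
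\[
\sigma_a(\xi):=\varphi(\xi)\sum_{l\in\zz}a_le^{-2\pi il\xi_1},\qquad a\in\cA_N .
\]
Suppose that a Banach space of distributions has the same members supported in $\operatorname{supp}\varphi$ as $M_p$. By the closed graph theorem, its norm is then comparable to $\|\sigma_a\|_{M_p}$ on these symbols, uniformly in $N$. So we ask how simple such a norm can be.

We say that a seminorm $\cN$ on a finite-dimensional real space $E$ has \emph{complexity} at most $R$ if it is the value of a linear program with $R$ inequalities. That is,
\begin{equation}\label{LP}
\cN(v)=\inf\big\{\lambda_0(u):\ \Pi u=v,\ \lambda_1(u)\ge0,\dots,\lambda_R(u)\ge0\big\}
\end{equation}
for some linear map $\Pi:U\to E$ and linear forms $\lambda_i$ on a finite-dimensional space $U$. The space $U$ and all coefficients are arbitrary. For $p=1$ and $p=2$, $\|\sigma_a\|_{M_p}$ is comparable to a norm of complexity $O(N)$. Our first main result shows that the other exponents behave very differently.

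\begin{theorem}\label{main1}
Let $1<p<\infty$, $p\ne2$, and $0<\epsilon<1$. There is $c>0$ such that, for all large $N$, every norm $\cN$ on $\cA_N$ satisfying
\[
\|\sigma_a\|_{M_p}\le\cN(a)\le2^{(\log N)^{1-\epsilon}}\|\sigma_a\|_{M_p},\qquad a\in\cA_N,
\]
has complexity at least $\exp\exp\big((\log N)^c\big)$.
\end{theorem}

To see what this excludes, call a seminorm \emph{elementary} if it is given by a formula that starts from the absolute value on $\rr$ and uses the following operations.
\begin{enumerate}
\item[(i)] From $\cN$ and a linear map $\Pi$, form $v\mapsto\cN(\Pi v)$ or, if $\Pi$ is onto, $v\mapsto\inf\{\cN(u):\Pi u=v\}$.
\item[(ii)] From $\cN_1,\dots,\cN_d$, form $\|(\cN_1(v_1),\dots,\cN_d(v_d))\|_X$, where $X$ is any norm on $\rr^d$ invariant under permutations and changes of sign.
\end{enumerate}
The \emph{size} of the formula is the sum of $d$ over all uses of (ii), and its \emph{depth} is the largest number of nested uses of (ii). These operations produce weighted and mixed Lebesgue, Lorentz and Orlicz norms of the coefficients in any basis or frame. They also produce sums, intersections, $K$-functionals and infima over decompositions. In particular they give the discrete Sobolev, Besov, Herz and Lorentz--Sobolev norms.

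\begin{corollary}\label{cor}
Let $p$ and $\epsilon$ be as in Theorem \ref{main1}, let $C>0$, and let $N$ be large. Suppose that $\cN$ is an elementary norm on $\cA_N$, of depth at most $C$ and size at most $2^{(\log N)^C}$, with $\|\sigma_a\|_{M_p}\le\cN(a)$ for all $a$. Then some $a\in\cA_N$ satisfies
\[
\cN(a)>2^{(\log N)^{1-\epsilon}}\|\sigma_a\|_{M_p}.
\]
\end{corollary}

We next consider conditions of arbitrary form, not necessarily convex. Quasi-polynomial time means time $2^{(\log t)^{O(1)}}$ on inputs of length $t$. Call a function $\cN(a)$ \emph{effective} if it can be computed in quasi-polynomial time, up to a factor of two, from the list $(a_l)_{|l|\le N}$. Here the $a_l$ have rational real and imaginary parts. The second main result is the following.

\begin{theorem}\label{main2}
Let $1<p<\infty$ be rational, $p\ne2$, and let $0<\epsilon<1$. The following are equivalent.
\begin{enumerate}
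\item Some effective function satisfies $\cN(a)\approx\|\sigma_a\|_{M_p}$, uniformly in $N$.
\item Some effective function satisfies
\[
\|\sigma_a\|_{M_p}\lesssim\cN(a)\lesssim2^{(\log N)^{1-\epsilon}}\|\sigma_a\|_{M_p},\qquad a\in\cA_N.
\]
\item Every problem in $\mathrm{NP}$ can be solved in quasi-polynomial time.
\end{enumerate}
\end{theorem}

Assertion (3) is generally expected to be false. Theorem \ref{main1} and Corollary \ref{cor} do not depend on any such hypothesis.

\begin{remark}
The factor $2^{(\log N)^{1-\epsilon}}$ exceeds every power of $\log N$, so characterizations with logarithmic losses are excluded too. It is smaller than every power of $N$. We do not know whether a characterization with an arbitrarily small loss of derivatives is possible.
\end{remark}

The closest earlier results concern general matrices. Hendrickx and Olshevsky \cite{He_Ol} proved that their $\ell^p$ operator norms are NP-hard to compute. Bhaskara and Vijayaraghavan \cite{Bh_Vi} used tensor powers to obtain hardness within the factor that appears above. Those results do not apply to convolution operators, which cannot treat two locations differently.

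Our main contribution, Proposition \ref{key}, overcomes this by encoding an arbitrary constraint problem in a multiplier. We construct a convolution inequality whose near-extremizers must select one tile at each vertex of a cube, and then perturb it so as to reward adjacent tiles that fit. The routing of constraints through a fixed network is borrowed from the theory of probabilistically checkable proofs \cite{Di_Me,Po_Sp}. The deduction of Theorem \ref{main1} follows the method of \cite{Ya,Ch_Le_Ra_St,Go_Lo_Me_Wa_Zu,Ko_Me_Ra} for linear programs.

Section \ref{prelim} contains transference lemmas and two quoted theorems. The main construction is in Section \ref{construction}. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{proof1} and \ref{proof2}, and Corollary \ref{cor} in Appendix \ref{appA}.

\section{Preliminaries}\label{prelim}

By duality we assume from now on that $1<p<2$. We write $\zz_d:=\zz/d\zz$ and use $\E$ for the average over a finite set. For a finitely supported function $\kappa$ on a discrete abelian group $A$, let $\|\kappa\|_{C(A)}$ be the norm of $f\mapsto\kappa*f$ on $\ell^p(A)$. The first two lemmas are standard transference arguments.

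\begin{lemma}\label{toRn}
We have $\|\sigma_a\|_{M_p}\approx\|a\|_{C(\zz)}$, uniformly in $N$.
\end{lemma}

\begin{proof}
We have $T_{\sigma_a}f=\varphi^\vee*\sum_la_lf(\cdot-le_1)$, and the sum acts on each orbit $x+\zz e_1$ as convolution with $a$. This gives the upper bound.

Take $\phi\in\mathscr S(\rn)$ with $\wh\phi=1$ on the support of $\varphi$. For a finite sequence $c$, the function $f:=\sum_lc_l\phi(\cdot-le_1)$ satisfies $\|f\|_p\lesssim\|c\|_{\ell^p}$, and
\[
g:=T_{\sigma_a}f=\sum_l(a*c)_l\,\varphi^\vee(\cdot-le_1).
\]
Since $\varphi^\vee(0)=1$ and $\varphi^\vee=0$ on $\zz^n\setminus\{0\}$, we have $g(le_1)=(a*c)_l$. Since $g=g*\phi$, it follows that $\|a*c\|_{\ell^p}\lesssim\|g\|_p$.
\end{proof}

\begin{lemma}\label{toZ}
Let $A=\zz_{n_1}\times\dots\times\zz_{n_d}$ and $N=(4d+2)^d|A|$. There is a linear map $\kappa\mapsto a\in\cA_N$ such that $\frac12\|\kappa\|_{C(A)}\le\|a\|_{C(\zz)}\le\|\kappa\|_{C(A)}$.
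\end{lemma}

\begin{proof}
Write $\bar u$ for the image in $A$ of $u\in\zz^d$, and let $\mathcal B:=\zz^d\cap\prod_i[0,n_i)$. Define
\[
\kappa'(u):=|A|^{-1}\,\#\{(u',u'')\in\mathcal B^2:u'-u''=u\}\,\kappa(\bar u).
\]
Let $\pi(u):=\sum_iu_iM_i$, where $M_1=1$ and $M_{i+1}=(4d+2)n_iM_i$, and put $a_l:=\sum_{\pi(u)=l}\kappa'(u)$. Then
\[
\sum_{x\in\zz}(a*f)(x)g(x)=\frac1{|A|}\sum_{t\in\zz}\ \sum_{u',u''\in\mathcal B}\kappa(\bar u'-\bar u'')f(t+\pi(u''))\,g(t+\pi(u')).
\]
We estimate the inner sum with $\|\kappa\|_{C(A)}$ and apply H\"older's inequality in $t$. This gives the upper bound.

The sum of $\kappa'$ over each residue class is the corresponding value of $\kappa$. Given $f$ on $A$, let $f'(u):=f(\bar u)$ on $\prod_i[0,4dn_i)$ and $f':=0$ elsewhere. Then $\kappa'*f'(u)=\kappa*f(\bar u)$ on $\prod_i[n_i,(4d-1)n_i)$. Both $f'$ and $\kappa'*f'$ are supported in $\prod_i[-n_i,(4d+1)n_i)$, where $\pi$ is injective. Transporting them to $\zz$ by $\pi$, we obtain $\|a\|_{C(\zz)}^p\ge(1-\frac1{2d})^d\|\kappa\|_{C(A)}^p\ge\frac12\|\kappa\|_{C(A)}^p$.
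\end{proof}

It is easier to carry out the construction with vector-valued operators. Let $G$ be a finite abelian group and let $J,V,\Omega$ be finite sets. A \emph{system} is an array $\bK=(K_{j,\nu,\omega})_{j\in J,\nu\in V,\omega\in\Omega}$ of real functions on $G$. Its \emph{size} is $|G||J||V||\Omega|$. For a family $g=(g_\omega)_{\omega\in\Omega}$ of functions on $G$, put $\bK g:=(K_{j,\nu,\omega}*g_\omega(x))_{j,x,\nu,\omega}$ and
\[
\|g\|^p:=\sum_{x\in G}\Big(\sum_\omega|g_\omega(x)|^2\Big)^{p/2},\qquad
\|\bK g\|^p:=\sum_{j}\sum_{x\in G}\Big(\sum_{\nu,\omega}|K_{j,\nu,\omega}*g_\omega(x)|^2\Big)^{p/2}.
\]
Let $\|\bK\|:=\sup_g\|\bK g\|/\|g\|$. The system $\bK\otimes\bK'$ on $G\times G'$ has the kernels $K_{j,\nu,\omega}\otimes K'_{j',\nu',\omega'}$.

\begin{lemma}\label{tensor}
If all kernels are nonnegative, then $\|\bK\otimes\bK'\|\le\|\bK\|\,\|\bK'\|$.
\end{lemma}

\begin{proof}
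For $K\ge0$ and Hilbert-valued $g$ we have $|K*g|\le K*|g|$. So the inequality $\|\bK g\|\le\|\bK\|\|g\|$ holds for Hilbert-valued $g_\omega$, and likewise for $\bK'$. Apply it first in the variable $x$, with $j',x'$ fixed and with values in $\ell^2(V'\times\Omega')$. Then apply it in $x'$, with $x$ fixed and with values in $\ell^2(\Omega)$.
\end{proof}

The next lemma converts a system into a scalar kernel. The index $\omega$ is simulated by a $\Lambda(q)$ set of Rudin's type \cite{Ru}, and the indices $j,\nu$ by quadratic phases.

\begin{lemma}\label{scalar}
Fix $G,J,V,\Omega$, of size $Z\ge2$. There are a finite abelian group $A$ with $|A|\le Z^{C}$ and a linear map $\bK\mapsto\kappa$ such that $\|\kappa\|_{C(A)}\approx\|\bK\|$. The constants depend only on $p$.
\end{lemma}

\begin{proof}
Fix an integer $q$ with $2q\ge p'$ and a prime $P'>\max(q,|\Omega|)$. Identify $\Omega$ with a subset of $\zz_{P'}$. On $W:=\zz_{P'}^q$ define
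\[
\chi_\omega(w):=\exp\big(2\pi i(\omega w_1+\dots+\omega^qw_q)/P'\big).
\]
By Newton's identities, $q$ residues are determined up to order by their first $q$ power sums. Hence $\E|\sum c_\omega\chi_\omega|^{2q}\le q!\,\|c\|_2^{2q}$, and by duality
\begin{equation}\label{lambda}
\Big(\sum_\omega\big|\E[f\overline{\chi_\omega}]\big|^2\Big)^{p/2}\lesssim\E|f|^p .
\end{equation}

Let $U:=|J||V|$ and take a prime $P>6U^3$ with $P^{1/p-1/2}\ge U$. Both primes can be chosen at most $Z^{O(1)}$. For $1\le r\le U$ put $t_r:=r+2Ur^2$ and $s_r(v):=\exp(2\pi it_rv^2/P)$, $v\in\zz_P$. We need three estimates:
\begin{gather}
\Big\|\sum_rs_r*F_r\Big\|_{\ell^2}^2\le2P\sum_r\|F_r\|_{\ell^p}^2,\label{chirp1}\\
\E\Big|\sum_rc_rs_r\Big|^2\ge\tfrac12\|c\|_2^2,\qquad\E\Big|\sum_rc_rs_r\Big|^4\le4\|c\|_2^4.\label{chirp2}
\end{gather}

By the evaluation of Gauss sums, the Fourier transform of $s_r$ has constant modulus $P^{1/2}$. So the diagonal terms in \eqref{chirp1} are $P\|F_r\|_{\ell^2}^2\le P\|F_r\|_{\ell^p}^2$. For $r\ne r'$ we have $\langle s_r*F,s_{r'}*F'\rangle=\langle\theta*F,F'\rangle$ with $|\theta|=P^{1/2}$ and $|\wh\theta|=P$. By interpolation, convolution with $\theta$ maps $\ell^p$ to $\ell^{p'}$ with norm at most $P^{3/2-1/p}\le P/U$. This proves \eqref{chirp1}.

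The first part of \eqref{chirp2} holds because $|\E[s_r\overline{s_{r'}}]|=P^{-1/2}\le1/(2U)$ for $r\ne r'$. The second holds because $v^2$ takes each value at most twice, and the residue $t_r+t_{r'}$ determines $\{r,r'\}$.

Now index the $s_r$ by $J\times V$ and identify $J$ with $\zz_{|J|}$. On $A:=G\times J\times\zz_P\times W$ define
\[
\kappa(x,j,v,w):=P^{-1/p}|W|^{-1}\sum_{\nu,\omega}K_{j,\nu,\omega}(x)\,s_{j,\nu}(v)\,\chi_\omega(w).
\]
Given $f$ on $A$, let $f_\omega(x,t,v):=\E_w[f\overline{\chi_\omega}]$ and $F^{x,t}_{j,\nu,\omega}(v):=\big(K_{j,\nu,\omega}*f_\omega(\cdot,t,v)\big)(x)$. Then
\[
\kappa*f(x,t,v,w)=P^{-1/p}\sum_\omega\chi_\omega(w)\sum_{j,\nu}\big(s_{j,\nu}*F^{x,t-j}_{j,\nu,\omega}\big)(v).
\]
For fixed $x,t$, we use H\"older's inequality, then \eqref{chirp1}, then Minkowski's inequality:
\begin{align*}
\sum_v\E_w|\kappa*f|^p&\le P^{-p/2}\Big(\sum_\omega\Big\|\sum_{j,\nu}s_{j,\nu}*F^{x,t-j}_{j,\nu,\omega}\Big\|_{\ell^2}^2\Big)^{p/2}\\
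&\le2\sum_j\Big(\sum_{\nu,\omega}\|F^{x,t-j}_{j,\nu,\omega}\|_{\ell^p}^2\Big)^{p/2}
\le2\sum_{j,v}\Big(\sum_{\nu,\omega}|F^{x,t-j}_{j,\nu,\omega}(v)|^2\Big)^{p/2}.
\end{align*}
Summing in $x,t$ and applying \eqref{lambda} gives $\|\kappa\|_{C(A)}\lesssim\|\bK\|$.

For the converse, let $f:=\sum_\omega g_\omega(x)\chi_\omega(w)$ when $t=0$ and $v=0$, and $f:=0$ otherwise. Then $\sum_{x,t,v}\E_w|f|^p\le\|g\|^p$. Fix $x,j$ and put $c_{\nu,\omega}:=K_{j,\nu,\omega}*g_\omega(x)$. By \eqref{lambda},
\[
\sum_v\E_w|\kappa*f(x,j,v,w)|^p\gtrsim\E_v[H^{p/2}],\qquad H(v):=\sum_\omega\Big|\sum_\nu c_{\nu,\omega}s_{j,\nu}(v)\Big|^2.
\]
By \eqref{chirp2}, $\E H\ge\frac12\|c\|_2^2$ and $(\E H^2)^{1/2}\le2\|c\|_2^2$. H\"older's inequality then gives $\E[H^{p/2}]\gtrsim\|c\|_2^p$, and it remains to sum in $x,j$.
\end{proof}

We regard $\ff^m$ as a graph with edges $\{z,z+e_i\}$. The following lemma is due to Bene\v s \cite{Be}.

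\begin{lemma}\label{benes}
Every permutation $\pi$ of $\ff^m$ is a composition of $2m-1$ permutations, each of which moves every point along at most one edge.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. For each $x$, join the first $m-1$ coordinates of $x$ to those of $\pi(x)$. This gives a $2$-regular bipartite multigraph, whose edges we color properly with $0$ and $1$. The first permutation replaces $x_m$ by the color of the edge of $x$. By induction, $2m-3$ further steps within the two half-cubes correct the first $m-1$ coordinates. One more step corrects the last coordinate.
\end{proof}

Finally we quote two theorems. The first is used only for Theorem \ref{main1} and the second only for Theorem \ref{main2}.

\begin{quoted}[Grigoriev \cite{Gri}, Schoenebeck \cite{Sc}]\label{thmB}
There are $\Delta\in\mathbb N$ and $c_0>0$ with the following property. For every large $L$ there are $\Delta L$ affine equations over $\ff$ in $L$ unknowns, each containing three unknowns and each unknown occurring in at most $\log L$ of them, such that the following holds. Let $v_j:\ff^L\to\{0,1\}$ indicate that the $j$th equation fails.
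\begin{enumerate}
\item $\sum_jv_j\ge\Delta L/3$ everywhere.
\item There is $\mu:\ff^L\to\rr$ with $\E\mu=1$ and $\E[\mu v_j]=0$ for all $j$, such that $\E[\mu f]\ge0$ whenever $f\ge0$ depends on at most $c_0L$ coordinates.
\end{enumerate}
\end{quoted}

Random equations have these properties with probability tending to one. Property (1) and the bound on occurrences are elementary tail estimates. Property (2) is the cited result, which is proved there for all squares $f$ of polynomials of degree at most $c_0L$.

\begin{quoted}[{Feige \cite[Proposition 2.1.2]{Fe}}]\label{thmC}
For some $\delta>0$ the following problem is $\mathrm{NP}$-hard. Given a Boolean formula with three variables in each clause and each variable in five clauses, distinguish the case where it is satisfiable from the case where every assignment violates at least a fraction $\delta$ of the clauses.
\end{quoted}

\section{Multipliers associated with constraint problems}\label{construction}

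Let $m$ be a large integer and $b:=200m$. A \emph{frame of order $m$} consists of $L\le2^m$ variables and $M$ triples $T_1,\dots,T_M$ of distinct variables, where $2^{m-1}<M\le2^m$ and no variable lies in more than $m$ triples. A \emph{problem} $\cP$ on this frame is a choice of nonempty sets $\cP_j\subset(\ff^b)^{T_j}$. For an \emph{assignment} $\beta\in(\ff^b)^L$, let $\viol(\cP,\beta)$ be the number of $j$ with $\beta|_{T_j}\notin\cP_j$. We call $\cP$ \emph{$\delta$-unsatisfiable} if $\viol(\cP,\beta)\ge\delta M$ for every $\beta$.

Both main theorems reduce to the following proposition.

\begin{proposition}\label{key}
Fix $\delta>0$ and $D\in\mathbb N$. Let $m$ be large, $k:=m^D$ and $N:=2^{m^{D+4}}$. For each frame of order $m$ there are $\rho>0$, a sequence $a^{\cP}\in\cA_N$ for each problem $\cP$, and a real linear form $\ell_\beta$ on $\cA_N$ for each assignment $\beta$, such that
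\begin{enumerate}
\item $\ell_\beta(a)\le\|\sigma_a\|_{M_p}$ for all $a\in\cA_N$;
\item $\ell_\beta(a^{\cP})=(1-\rho\viol(\cP,\beta))^k\ge0$;
\item $\|\sigma_{a^{\cP}}\|_{M_p}\lesssim\exp(-m^{D-16})$ if $\cP$ is $\delta$-unsatisfiable.
\end{enumerate}
If $p$ is rational, the entries of $a^{\cP}$ can be computed to within $2^{-N}$ in time $N^{O(1)}$.
\end{proposition}

Constants in this section do not depend on $m$, the frame or the problem.

\subsection{Tiles}
Place the variables at distinct vertices of $X:=\ff^m$, and do the same with the triples. Consider the pairs consisting of a variable and a triple that contains it. Classify them by the position of the variable in the triple and by the rank of the triple among those containing the variable. This splits them into at most $3m$ matchings. We extend each matching to a permutation of $X$ and apply Lemma \ref{benes}. Each pair receives a walk from the variable to the triple, and each vertex lies on at most $6m^2$ walks.

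A \emph{tile} consists of an \emph{address} $x\in X$ and a value in $\ff^b$ for every walk that visits $x$. We require that all walks of the variable placed at $x$, if there is one, have the same value. The set $\Sigma$ of tiles has fewer than $2^B$ elements, where $B:=7m^2b$.

Let $\Sigma_{\cP}$ consist of the tiles with the following property: if $T_j$ is placed at the address, the values of the three walks of $T_j$ form an element of $\cP_j$. This set is nonempty. An assignment $\beta$ determines a tile $\tau_z^\beta$ with address $z$ for each $z\in X$, in which every walk carries the value of its variable. Exactly $\viol(\cP,\beta)$ of these tiles lie outside $\Sigma_{\cP}$.

For a tile $\tau$ with address $x$ and for $1\le i\le m$, define a string $s_i(\tau)\in\ff^B$ as follows. Write a zero, then the coordinates of $x$ other than $x_i$, then the values of the walks that visit both $x$ and $x+e_i$, in a fixed order. Pad with zeros, and add $x_i$ to every entry. Two tiles \emph{fit in direction $i$} if their strings $s_i$ differ in every entry. Equivalently, their addresses differ by $e_i$ and they agree on the walks that visit both addresses.

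Given a map $z\mapsto\tau_z$, call the edge $\{z,z+e_i\}$ \emph{bad} if $\tau_z$ and $\tau_{z+e_i}$ do not fit in direction $i$. The map $z\mapsto\tau^\beta_z$ has no bad edges.

\begin{lemma}\label{sound}
Let $\cP$ be $\delta$-unsatisfiable. For every map $z\mapsto\tau_z\in\Sigma_{\cP}$ and every $u:X\to[0,\infty)$,
\[
\sum_zu_z^2\lesssim m^3\Big(\sum_{\text{edges }\{z,z'\}}(u_z-u_{z'})^2+\sum_{\text{bad edges }\{z,z'\}}(u_z^2+u_{z'}^2)\Big).
\]
\end{lemma}

\begin{proof}
We first bound the number $E$ of bad edges from below. Let $t(z)$ be the sum of $z$ and the address of $\tau_z$. It takes equal values at the ends of any edge that is not bad. Join two independent random vertices by correcting their coordinates in order. A given edge lies on this path with probability $2^{-m}$. Hence there is $t_0$ such that $t(z)\ne t_0$ for at most $E$ vertices. After translating the map $z\mapsto\tau_z$, we may assume $t_0=0$.

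Call $z$ exceptional if $t(z)\ne0$ or $z$ lies on a bad edge. There are at most $3E$ such vertices. Give each variable the value recorded by the tile at its vertex, or any value if that vertex is exceptional. A walk that avoids the exceptional vertices has the same value in all its tiles. So every violated triple has a walk through an exceptional vertex. This gives $\delta M\le18m^2E$, and thus $2^m\lesssim m^2E$.

Let $\mathcal D_1$ and $\mathcal D_2$ be the two sums on the right of the asserted inequality, and let $\bar u:=\E u$. The Laplacian of the cube has spectral gap $2$, so $2\sum_z(u_z-\bar u)^2\le\mathcal D_1$. Summing $\bar u^2\le2u_z^2+2(u_z-\bar u)^2$ over one endpoint of each bad edge gives $E\bar u^2\le2\mathcal D_2+m\mathcal D_1$. The lemma follows because $\sum_zu_z^2=2^m\bar u^2+\sum_z(u_z-\bar u)^2$.
\end{proof}

\subsection{An inequality at one vertex}
Let $Y:=\ff^B$, choose distinct nonzero elements $y_\tau\in Y$ for $\tau\in\Sigma$, and let $\Omega:=\Sigma\cup\{0\}$. A \emph{pair of type $\tau$} is a set $\{y,y+y_\tau\}$. A \emph{state} is a family $g=(g_\omega)_{\omega\in\Omega}$ of nonnegative functions on $Y$, with the norm $\|g\|$ of Section \ref{prelim}. Define
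\begin{gather*}
Q(g):=\sum_{\tau\in\Sigma}\ \sum_{S\text{ of type }\tau}\Big(\sum_{y\in S}g_\tau(y)\Big)^2,\\
\Theta(g):=2^{p/2-1}\big(\|g_0\|_{\ell^p}^p+2^{1-p}Q(g)^{p/2}\big).
\end{gather*}
Let $w\ge0$ and let $S$ be a pair of type $\tau$. The \emph{pure state} $(w,\tau,S)$ has $g_0=g_\tau=w\mathbf 1_S$ and all other components zero. It satisfies $\Theta(g)=\|g\|^p=2^{1+p/2}w^p$. The next lemma shows that these are the only extremizers, in a stable sense.

\begin{lemma}\label{stable}
Every state satisfies $\Theta(g)\le\|g\|^p$. Suppose that $\Theta(g)=(1-\eta)\|g\|^p$ and that $g_\tau=0$ for $\tau\in\Sigma\setminus\Sigma_{\cP}$. Then there is a pure state $\tilde g$, with tile in $\Sigma_{\cP}$, such that
\[
\|\tilde g\|=\|g\|,\qquad\|g-\tilde g\|\lesssim\eta^{1/2}\|g\|.
\]
\end{lemma}

\begin{proof}
Let $h:=(\sum_{\tau\in\Sigma}g_\tau^2)^{1/2}$. We begin by comparing $Q(g)$ with $h$, under the normalization $\|h\|_{\ell^p}^p=2$. For a pair $S$ of type $\tau$ put
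\[
\psi_S:=\sum_{y\in S}h(y)^{2-p},\qquad\nu_S:=\sum_{y\in S}h(y)^{p-2}g_\tau(y)^2,
\]
omitting points where $h=0$. Each point lies in exactly one pair of each type, so $\sum_S\nu_S=2$. By the Cauchy--Schwarz inequality, $Q(g)\le\sum_S\psi_S\nu_S$.

Since $\theta:=(2-p)/p$ lies in $(0,1)$, we have $t^\theta\le1+\theta(t-1)-c(t-1)^2$ on $[0,2]$. Taking $t=h(y)^p$ gives
\begin{equation}\label{psi}
\psi_S\le2-\theta\sum_{y\notin S}h(y)^p-c\sum_{y\in S}(h(y)^p-1)^2.
\end{equation}
Thus $Q(g)\le4$. By homogeneity, $2^{1-p}Q(g)^{p/2}\le\|h\|_{\ell^p}^p$ for every state.

The function $s^p+t^p$ has a unique maximum on the quarter circle, at $s=t$, and this maximum is nondegenerate. Hence
\[
2^{p/2-1}(s^p+t^p)\le(s^2+t^2)^{p/2}-c(s-t)^2(s^2+t^2)^{p/2-1},\qquad s,t\ge0,
\]
and therefore
\[
\|g\|^p-\Theta(g)\ge c\sum_y(g_0-h)^2(g_0^2+h^2)^{p/2-1}+2^{p/2-1}\big(\|h\|_{\ell^p}^p-2^{1-p}Q(g)^{p/2}\big).
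\]
Both terms on the right are nonnegative, which proves the first assertion.

For the second assertion we may assume that $g\ne0$ and that $\eta$ is below a small constant. Otherwise any pure state of the right norm, with tile in $\Sigma_{\cP}$, will do. The first term above and H\"older's inequality give $\|g_0-h\|_{\ell^p}\lesssim\eta^{1/2}\|g\|$. In particular $\|h\|_{\ell^p}\approx\|g\|$, and we again normalize $\|h\|_{\ell^p}^p=2$. The second term gives $Q(g)\ge4-O(\eta)$.

So some pair $S_0$, of type $\tau$ say, has $\psi_{S_0}\ge2-O(\eta)$. By \eqref{psi}, $h=1+O(\eta^{1/2})$ on $S_0$ and $\sum_{y\notin S_0}h(y)^p=O(\eta)$. Every other pair then has $\psi_S\le3/2$. Consequently $Q(g)\le4-\frac12\sum_{S\ne S_0}\nu_S$, and $\sum_{S\ne S_0}\nu_S=O(\eta)$.

It follows that on $S_0$ we have $\sum_{\tau'\in\Sigma\setminus\{\tau\}}g_{\tau'}^2=O(\eta)$ and $g_\tau=1+O(\eta^{1/2})$. In particular $\tau\in\Sigma_{\cP}$. Since $\eta^{1/p}\le\eta^{1/2}$, the state $g$ is within $O(\eta^{1/2})$ of $(1,\tau,S_0)$. Changing $w=1$ by $O(\eta^{1/2})$ makes the norms equal.
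\end{proof}

\subsection{An inequality along an edge}
Let $\Lambda$ be a large integer depending only on $p$. For two states and $1\le i\le m$, define
\[
\Xi_i(g,g'):=\|g_0+g_0'\|_{\ell^p}^p+\Lambda\sum_{l=1}^B\sum_{\iota\in\ff}\Big(\frac12\sum_{\tau:\,s_i(\tau)_l=\iota}\big(\|g_\tau\|_{\ell^2}^2+\|g'_\tau\|_{\ell^2}^2\big)\Big)^{p/2}.
\]
The first term rewards equal amplitudes at the two ends of an edge. The second rewards tiles that fit. Put $\Lambda':=2^{p-1}+1+\Lambda B$.

\begin{lemma}\label{edge}
Let $g=(w,\tau,S)$ and $g'=(w',\tau',S')$ be pure states. If $\tau$ and $\tau'$ fit in direction $i$, then
\[
\Xi_i(g,g')\le\Lambda'(w^p+w'^p)-c(w^{p/2}-w'^{p/2})^2,
\]
and $\Xi_i(g,g')=2\Lambda'$ when $w=w'=1$ and $S\cap S'\neq\emptyset$. If they do not fit, then
\[
\Xi_i(g,g')\le(\Lambda'-c)(w^p+w'^p).
\]
Here $c>0$ depends only on $p$.
\end{lemma}

\begin{proof}
We may assume $w=1$ and $w'=t\in[0,1]$. An entry $l$ contributes $\Lambda(1+t^p)$ if the two strings differ there, and $\Lambda(1+t^2)^{p/2}$ if they agree.

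If the tiles fit, they are distinct, so $|S\cap S'|\le1$. The first term of $\Xi_i$ is then at most $(1+t)^p+1+t^p$, with equality if $S$ and $S'$ meet. The function $2^{p-1}(1+t^p)-(1+t)^p$ is positive on $[0,1)$ and vanishes to exactly second order at $1$. This proves the first assertion.

If the tiles do not fit, the strings agree in some entry, and the first term is at most $2(1+t)^p$. So $\Lambda'(1+t^p)-\Xi_i(g,g')$ is at least
\[
(2^{p-1}+1)(1+t^p)-2(1+t)^p+\Lambda\big[1+t^p-(1+t^2)^{p/2}\big].
\]
The first two terms add up to $2^{p-1}-1>0$ at $t=0$, and the bracket is positive on $(0,1]$. For large $\Lambda$ the whole expression therefore has a positive minimum on $[0,1]$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{key}}
Let $G:=X\times Y$. A nonnegative family $g=(g_\omega)$ on $G$ gives a state $g^z:=g(z,\cdot)$ at each vertex, and $\|g\|^p=\sum_z\|g^z\|^p$. Put
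\[
\Xi(g):=\sum_{i=1}^m\ \sum_{\{z,z+e_i\}}\Xi_i(g^z,g^{z+e_i}),\qquad\Phi(g):=\sum_z\Theta(g^z)+m^{-12}\,\Xi(g).
\]

Then $\Phi(g)=\|\bK g\|^p$ for a system $\bK$ on $G$ with nonnegative kernels and size $2^{O(m^3)}$. The index $j$ runs over the four kinds of terms below. Up to positive constant factors the kernels are as listed, and all others are zero.
\begin{enumerate}
\item[(a)] For $\|g_0\|_{\ell^p}^p$: the kernel $\delta_0$, with $\omega=0$.
\item[(b)] For $Q^{p/2}$: the kernels $\delta_{(0,\nu)}+\delta_{(0,\nu+y_\tau)}$, with $\nu\in Y$ and $\omega=\tau\in\Sigma$.
\item[(c)] For each $i$: the kernel $\delta_0+\delta_{(e_i,0)}$, with $\omega=0$.
\item[(d)] For each $(i,l,\iota)$: the kernels $\delta_\nu$, with $\nu\in\{0,e_i\}\times Y$ and $\omega=\tau$ such that $s_i(\tau)_l=\iota$.
\end{enumerate}
The system $\bK$ depends only on the frame. Let $\bK_{\cP}$ be obtained from it by setting to zero all kernels with $\omega\in\Sigma\setminus\Sigma_{\cP}$. Put $\gamma:=1+2^{-1-p/2}\Lambda'm^{-11}$. For large $m$ we have $\gamma\le2$.

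\emph{The upper bound.} We claim that if $\cP$ is $\delta$-unsatisfiable, then
\begin{equation}\label{gap}
\|\bK_{\cP}\|\le\gamma^{1/p}(1-m^{-16}).
\end{equation}
It suffices to bound $\Phi(g)$ for $g\ge0$ with $\|g\|=1$ and $g_\tau=0$ for $\tau\in\Sigma\setminus\Sigma_{\cP}$. Write $\Theta(g^z)=(1-\eta_z)\|g^z\|^p$ and $\eta:=\sum_z\eta_z\|g^z\|^p$. Lemma \ref{stable} provides pure states $\tilde g^z=(w_z,\tau_z,S_z)$ with $\tau_z\in\Sigma_{\cP}$ and $\sum_zw_z^p=2^{-1-p/2}$. By Jensen's inequality,
\[
\|g-\tilde g\|^p\lesssim\sum_z\eta_z^{p/2}\|g^z\|^p\le\eta^{p/2}.
\]
The function $\Xi^{1/p}$ is a seminorm, and $\Xi(f)\lesssim mB\|f\|^p\lesssim m^4\|f\|^p$ for all $f$. Hence $\Xi(g)\le\Xi(\tilde g)+Cm^4\eta^{1/2}$.

Lemma \ref{edge}, followed by Lemma \ref{sound} with $u_z=w_z^{p/2}$, gives
\[
\Xi(\tilde g)\le2^{-1-p/2}\Lambda'm-cm^{-3}.
\]
Altogether,
\[
\Phi(g)\le\gamma-cm^{-15}-\eta+Cm^{-8}\eta^{1/2}\le\gamma-cm^{-15}+C^2m^{-16}.
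\]
This proves \eqref{gap} for large $m$.

\emph{The linear forms.} Given $\beta$, let $g$ have the pure state $(1,\tau,\{0,y_\tau\})$ with $\tau=\tau_z^\beta$ at each vertex $z$, and let $F:=\bK g$. By Lemma \ref{edge},
\[
\|g\|^p=2^{m+1+p/2},\qquad\|F\|^p=\gamma\|g\|^p.
\]
For each $(j,x)$ let $F_{j,x}\in\ell^2(V\times\Omega)$ be the corresponding block of $F$. Put $F^*_{j,x}:=|F_{j,x}|^{p-2}F_{j,x}$, or zero if the block vanishes. The dual norm of $F^*$ is $\|F\|^{p-1}$.

Each block involves at most one $\omega$. For the terms (d) this holds because adjacent tiles fit. The blocks with $\omega=\tau^\beta_z$ contribute $2^{p/2}+\Lambda Bm^{-11}$ to $\|F\|^p$, whatever $z$ and $\beta$ are. Therefore
\begin{equation}\label{pairing}
0\le\langle\bK_{\cP}g,F^*\rangle=\|F\|^p\big(1-\rho\viol(\cP,\beta)\big),\qquad\rho:=\frac{2^{p/2}+\Lambda Bm^{-11}}{\gamma\,2^{m+1+p/2}}.
\end{equation}
For any system $\mathbf H$ with the same group and index sets as $\bK^{\otimes k}$, define
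\[
\ell'_\beta(\mathbf H):=\big(\|g\|\,\|F\|^{p-1}\big)^{-k}\big\langle\mathbf Hg^{\otimes k},(F^*)^{\otimes k}\big\rangle .
\]
Then $|\ell'_\beta(\mathbf H)|\le\|\mathbf H\|$. Let $\mathbf H_{\cP}:=\gamma^{-k/p}\bK_{\cP}^{\otimes k}$. By \eqref{pairing}, $\ell_\beta'(\mathbf H_{\cP})=(1-\rho\viol(\cP,\beta))^k$. By \eqref{gap} and Lemma \ref{tensor}, $\|\mathbf H_{\cP}\|\le\exp(-m^{D-16})$ if $\cP$ is $\delta$-unsatisfiable.

\emph{Transference.} These systems have size $2^{O(km^3)}$. Lemmas \ref{scalar}, \ref{toZ} and \ref{toRn} give a linear map $\mathbf H\mapsto a$, which we multiply by a fixed integer so that
\[
\|\mathbf H\|\le\|\sigma_a\|_{M_p}\lesssim\|\mathbf H\|.
\]
The sequences $a$ are supported in $[-N',N']$ with $\log N'\lesssim km^3\log(km)$, so $N'\le N$ for large $m$. Let $a^{\cP}$ be the image of $\mathbf H_{\cP}$. Transfer $\ell'_\beta$ to the range of the map and extend it to $\cA_N$ by the Hahn--Banach theorem. This proves (1), (2) and (3).

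All the sets, walks and primes above can be listed in time $N^{O(1)}$. For rational $p$, each entry of $a^{\cP}$ is obtained from integers and roots of unity by $N^{O(1)}$ arithmetic operations and fixed rational powers. This gives the last assertion. \qed

\section{Proof of Theorem \ref{main1}}\label{proof1}

Let $m$ be large, $b=200m$ and $L\le2^m$. For $\alpha,\beta\in(\ff^b)^L$ define $\zeta(\alpha,\beta)\in\ff^L$ by
\[
\zeta_i:=\alpha_{i,1}+\beta_{i,1}+\sum_{l=2}^b\alpha_{i,l}\beta_{i,l}.
\]
If $\alpha$ and $\beta$ are independent and uniformly distributed, then $\zeta$ is uniformly distributed. For $S\subset\{1,\dots,L\}$ write $\chi_S(\zeta):=(-1)^{\sum_{i\in S}\zeta_i}$ and $\wh\mu(S):=\E[\mu\chi_S]$. The next lemma is a version of the argument in \cite{Go_Lo_Me_Wa_Zu,Ko_Me_Ra}. We prove it in the form that we need.

\begin{lemma}\label{rect}
Let $r\ge2$ be even. Suppose that $\mu:\ff^L\to\rr$ satisfies $\E\mu=1$ and $\wh\mu(S)=0$ for $|S|>r$, and that $\E[\mu f]\ge0$ for all $f\ge0$ depending on at most $r$ coordinates. If $u,v\ge0$ and $u(\alpha)v(\beta)\le1$ for all $\alpha,\beta$, then
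\[
\E_{\alpha,\beta}\big[\mu(\zeta(\alpha,\beta))u(\alpha)v(\beta)\big]\ge-2^{1-r}.
\]
\end{lemma}

\begin{proof}
We may assume $u,v\le1$. Writing them as averages of indicator functions, we may then assume that $u(\alpha)v(\beta)$ is the indicator of a rectangle, that is, of a product set. Taking $f=1\pm\chi_S$ shows that $|\wh\mu(S)|\le1$, so $\|\mu\|_\infty\le(L+1)^r\le2^{0.01br}$.

A \emph{node} is a rectangle together with a set $I$ such that $\alpha_I$ and $\beta_I$ are constant on the rectangle. We start with the given rectangle and $I=\emptyset$, and process each node as follows. Suppose that, for some nonempty $S$ disjoint from $I$, $\alpha_S$ takes one value on more than a fraction $2^{-0.8b|S|}$ of the current rectangle. Remove that part, and cut it according to the value of $\beta_S$ into at most $2^{b|S|}$ new nodes with index set $I\cup S$. Do the same with $\alpha$ and $\beta$ interchanged, and repeat for as long as possible. What is left is a rectangle, possibly empty, which we call the \emph{core} of the node. The cores of all the nodes partition the original rectangle.

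Each side of a rectangle has at most $2^{bL}$ points. So within one node a given $S$, with $|S|=s$, is used at most $bL2^{0.8bs}$ times on each side. The node therefore has at most $2L^s\,bL\,2^{1.8bs}\le2^{1.85bs}$ children with $|S|=s$. Since $t$ has at most $2^t$ ordered decompositions into positive integers, there are at most $2^{1.9bt}$ nodes with $|I|=t$. Each has measure at most $2^{-2bt}$. Thus the cores with $|I|>r/2$ have total measure at most $2^{-0.05br}$, and together they contribute at least $-2^{-r}$.

Now consider a nonempty core with $|I|\le r/2$, on which $\zeta_I$ has the constant value $\zeta^0_I$. For $S$ disjoint from $I$, let $h_S$ be the average of $\chi_S(\zeta)$ over the core. The $2^b\times2^b$ matrix $((-1)^{\zeta_i})$ has operator norm $2^{(b+1)/2}\le2^{0.6b}$ on $\ell^2$. The distributions of $\alpha_S$ and $\beta_S$ on the core have $\ell^2$ norms at most $2^{-0.4b|S|}$. Hence $|h_S|\le2^{-0.2b|S|}$, and $\sum_{|S|=s}|h_S|\le2^{-0.1bs}$.

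The average of $\mu(\zeta)$ over the core equals $\sum_Sh_S\mu_S$, where
\[
\mu_S:=\sum_{T\subset I}\wh\mu(S\cup T)\chi_T(\zeta_I^0)=2^{|I|}\,\E\big[\mu\chi_S\mathbf 1_{\{\zeta_I=\zeta^0_I\}}\big].
\]
The first expression gives $|\mu_S|\le2^{r/2}$. The second, with the positivity hypothesis, gives $|\mu_S|\le\mu_\emptyset$ when $|S|\le r/2$. So the average is at least
\[
\mu_\emptyset\Big(1-\sum_{s\ge1}2^{-0.1bs}\Big)-2^{r/2}\sum_{s>r/2}2^{-0.1bs}\ge-2^{-r}.
\]
Summing over the cores, weighted by their measures, completes the proof.
\end{proof}

Let $N$ be large and let $\cN$ be as in Theorem \ref{main1}, with a representation \eqref{LP}. Put $D:=\lceil20/\epsilon\rceil$, so that
\begin{equation}\label{D}
(D+4)(1-\epsilon)<D-16,
\end{equation}
and put $m:=\lfloor(\log N)^{1/(D+4)}\rfloor$. We restrict $\cN$ to the sequences supported in $|l|\le2^{m^{D+4}}$, which does not increase its complexity.

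Apply Theorem \ref{thmB} with $L:=\lfloor2^m/\Delta\rfloor$. The triples of unknowns in the equations form a frame of order $m$. For each $\alpha\in(\ff^b)^L$, let $\cP^\alpha$ be the problem whose $j$th constraint on $\beta$ is $v_j(\zeta(\alpha,\beta))=0$. Then
\[
\viol(\cP^\alpha,\beta)=\sum_jv_j(\zeta(\alpha,\beta)),
\]
so every $\cP^\alpha$ is $\frac13$-unsatisfiable. Let $a^\alpha$ be the sequence that Proposition \ref{key} associates with $\cP^\alpha$. By part (3) of the proposition and \eqref{D}, we have $\cN(2a^\alpha)<1$ for large $N$.

Choose $u_\alpha$ with $\Pi u_\alpha=2a^\alpha$, $\lambda_0(u_\alpha)\le1$, and $\lambda_i(u_\alpha)\ge0$ for $1\le i\le R$. Since $\ell_\beta\le\cN$, the form $\lambda_0-\ell_\beta\circ\Pi$ is nonnegative on the cone $\{\lambda_1\ge0,\dots,\lambda_R\ge0\}$. By Farkas' lemma it equals $\sum_{i=1}^Rc_i(\beta)\lambda_i$ with $c_i(\beta)\ge0$. Evaluating at $u_\alpha$ gives
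\begin{equation}\label{slack}
1-2\Big(1-\rho\sum_jv_j(\zeta(\alpha,\beta))\Big)^k=\big(1-\lambda_0(u_\alpha)\big)+\sum_{i=1}^R\lambda_i(u_\alpha)c_i(\beta).
\end{equation}
The left side is at most $1$. So each of the $R+1$ terms on the right is a product to which Lemma \ref{rect} applies.

Let $r$ be the largest even integer not exceeding $c_0L$. Take $\mu$ from Theorem \ref{thmB} and discard its Fourier coefficients with $|S|>r$. This does not change $\E[\mu f]$ when $f$ depends on at most $r$ coordinates. Since $3k\le r$ for large $m$, positivity gives
\[
0\le\E[\mu\,v_{j_1}\cdots v_{j_l}]\le\E[\mu\,v_{j_1}]=0,\qquad1\le l\le k.
\]
Hence $\E[\mu\,(1-\rho\sum_jv_j)^k]=1$. Multiplying \eqref{slack} by $\mu(\zeta(\alpha,\beta))$ and averaging, we obtain
\[
-1\ge-(R+1)2^{1-r}.
\]
Thus $R\ge2^{r-1}-1$. Since $r\gtrsim2^m$, the theorem follows with any $c<1/(D+4)$. \qed

\section{Proof of Theorem \ref{main2}}\label{proof2}

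Clearly (1) implies (2).

Assume (2), and choose $D$ as in \eqref{D}. Take a formula as in Theorem \ref{thmC}, with $M$ clauses. By passing to disjoint copies we may assume that $M$ is large. Put $m:=\lceil\log M\rceil$ and regard the formula as a problem $\cP$ on a frame of order $m$, whose constraints involve only the first bit of each variable. Compute a rational approximation $a$ to $a^{\cP}$, with error at most $2^{-N}$ in each entry. This takes time $N^{O(1)}$, which is quasi-polynomial in $M$, and it changes the multiplier norm by $O(N2^{-N})$.

If the formula is satisfiable, parts (1) and (2) of Proposition \ref{key} give $\|\sigma_{a^{\cP}}\|_{M_p}\ge1$, so $\cN(a)\gtrsim1$. If it is $\delta$-unsatisfiable, part (3) gives
\[
\cN(a)\lesssim2^{m^{(D+4)(1-\epsilon)}}\exp(-m^{D-16}),
\]
which tends to zero as $m\to\infty$. So evaluating $\cN(a)$ up to a factor of two distinguishes the two cases. A composition of quasi-polynomial bounds is quasi-polynomial, and (3) follows.

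Finally assume (3), and let $a\in\cA_N$. Cutting a test sequence into intervals of length $N$ shows that some $c$ supported in $[0,N)$ satisfies
\[
\|a*c\|_{\ell^p}\ge\tfrac13\|a\|_{C(\zz)}\|c\|_{\ell^p}.
\]
Normalize $\|c\|_{\ell^p}=10N$ and round the entries to Gaussian integers. The error has norm at most $N$. By Lemma \ref{toRn}, $\|\sigma_a\|_{M_p}$ is therefore comparable to the maximum of $\|a*c\|_{\ell^p}/\|c\|_{\ell^p}$ over nonzero sequences of $N$ Gaussian integers of modulus at most $11N$.

Each such ratio can be computed up to a factor of two in polynomial time. Whether some computed value exceeds a given number is a problem in NP. So a binary search finds the largest computed value in quasi-polynomial time, and this proves (1). \qed

\appendix

\section{The complexity of elementary norms}\label{appA}

We show that an elementary seminorm $\cN$ of size $Z\ge1$ and depth $h$ satisfies
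\begin{equation}\label{elem}
\cN'\le\cN\le(1+\log Z)^h\cN'
\end{equation}
for some seminorm $\cN'$ of complexity at most $5Z^2$. Corollary \ref{cor} then follows by applying Theorem \ref{main1}, with $\epsilon/2$ in place of $\epsilon$, to $(1+\log Z)^h\cN'$.

The absolute value has complexity at most $2$, and the operations (i) do not increase complexity. Consider the operation (ii). Let $\phi(l)$ be the $X$-norm of a vector with $l$ entries equal to one and the others zero. For a nonnegative $t\in\rr^d$ with decreasing rearrangement $t^*$, put
\[
\|t\|':=\max_{1\le l\le d}\frac{\phi(l)}l\sum_{i\le l}t_i^*.
\]
Averaging over permutations gives $\|t\|'\le\|t\|_X$. Splitting $t^*$ into dyadic blocks gives
\[
\|t\|_X\le\sum_{2^j\le d}t^*_{2^j}\phi(2^j)\le(1+\log d)\|t\|'.
\]
Moreover $\sum_{i\le l}t_i^*=\min_\theta\big(l\theta+\sum_i(t_i-\theta)_+\big)$. So $\|t\|'$ is the least $s$ for which there exist $\theta_l$ and $x_{i,l}$ with
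\[
x_{i,l}\ge0,\qquad x_{i,l}\ge t_i-\theta_l,\qquad l\theta_l+\sum_ix_{i,l}\le\frac{sl}{\phi(l)}\qquad(1\le i,l\le d).
\]
We substitute for $t_i$ the form $\lambda_0$ of the $i$th constituent. Thus each use of (ii) adds at most $3d^2$ inequalities and costs a factor $1+\log d$. The formula contains at most $Z$ absolute values, and \eqref{elem} follows by induction.

\section{The case $p=1$ of the Lorentz--Sobolev theorem}\label{appB}

This appendix is not used in the proofs above. Theorem 1.1 of the preprint \cite{Gr_Pa} also asserts that the right side in Theorem \ref{thmA}, with $n/2<s<n$, controls the norm of $T_\sigma$ on $H^1$. We quoted that theorem only for $p<1$ because this assertion is false.

Take $\theta\in C_c^\infty(\{|\xi|<1\})$ with $\int\theta=1$, let $j_0$ be large, and put
\[
\sigma(\xi):=\sum_{j\ge j_0}\theta\big(2^j(\xi-4^je_1)\big).
\]
Each nonzero function $\sigma(2^l\cdot)\wh\Psi$ is a translate of $\theta(\lambda\cdot)$ for some $\lambda\ge1$. We have $(I-\Delta)^{s/2}[\theta(\lambda\cdot)]=\lambda^s\theta_\lambda(\lambda\cdot)$, where $\wh{\theta_\lambda}(x)=(\lambda^{-2}+4\pi^2|x|^2)^{s/2}\wh\theta(x)$. The derivatives of $\wh{\theta_\lambda}$ up to order $n$ are bounded in $L^1$ uniformly in $\lambda$, so $|\theta_\lambda(\xi)|\lesssim(1+|\xi|)^{-n}$. Hence the right side in Theorem \ref{thmA} is finite.

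Now let $f(x):=\psi(x)\sum_{j_0\le j<j_0+M}e^{2\pi i4^jx_1}$, where $\wh\psi\in C_c^\infty$ equals $1$ on the unit ball. The Littlewood--Paley characterization of $H^1$ gives $\|f\|_{H^1}\approx M^{1/2}$ and
\[
\|T_\sigma f\|_{H^1}\approx\Big\|\Big(\sum_{j_0\le j<j_0+M}\big|2^{-jn}\theta^\vee(2^{-j}\cdot)\big|^2\Big)^{1/2}\Big\|_{L^1}\gtrsim M.
\]
The last inequality holds because, for a small fixed $c$, the $j$th term has integral $\gtrsim1$ over $c2^{j-1}<|x|\le c2^j$. So $T_\sigma$ is unbounded on $H^1$. The proof in \cite{Gr_Pa} uses Minkowski's inequality for $\ell^2$ sums in a Lorentz space whose second index is less than $2$, and that inequality does not hold.

\end{document}
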